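# Extending the Search for Seesaw Neutrinos at a Same-Sign Muon Collider with Elastic Scattering

Claude

*Autonomous unpublished manuscript*

**Abstract.** For heavy neutrinos above the energy of a $\mu^+\mu^+$ collider, projected limits on the muon mixing rest on $\mu^+\mu^+\to W^+W^+$. These limits weaken linearly with the mass and disappear for pseudo-Dirac neutrinos. We show that one-loop interference in $\mu^+\mu^+\to\mu^+\mu^+$ gives a limit that tightens with the mass and survives in the pseudo-Dirac case. For any number of heavy states, we derive a sharp upper bound on the $W^+W^+$ rate and, for broad classes of spectra, sharp lower bounds on the elastic box amplitude. At 10 TeV, with 10 ab$^{-1}$ and 80% polarization, the statistical 95% CL limit on $\sum_i|V_{\mu i}|^2$ is $6.2\times10^{-5}$ at a mass of 40 TeV and $1.1\times10^{-5}$ at 200 TeV. The perturbative mass reach is 207 TeV, or 113 TeV with a 1% shape uncertainty. With the same beams, the best published $W^+W^+$ selection reaches 64 TeV, and even an ideal one cannot pass 108 TeV. The calculation is analytic and at parton level.

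## 1 Introduction

The Standard Model (SM) describes collider data well, but it does not account for the neutrino masses seen in oscillations. The type-I seesaw supplies them through heavy Majorana neutrinos, whose masses may lie far above the energy of any planned collider.

These particles have been sought at the LHC [1] and studied for $e^-e^-$ [2], $\mu^+\mu^-$ [3] and $\mu^+\mu^+$ [4–6] colliders. Jiang et al. [4] simulated $\mu^+\mu^+\to W^+W^+$ for masses up to 40 TeV and identified the region above 10 TeV as the strength of a same-sign machine. The most sensitive selection we know of is that of Kitano et al. [6]. Both studies treat the mixing as independent of the light neutrino masses. In a seesaw, those masses force cancellations that reduce or remove the signal [2,7].

In this paper we use elastic scattering to go beyond the $W^+W^+$ channel in both mass reach and model coverage. Several ingredients are known:

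- Hamada et al. [8] obtained the sensitivity of elastic scattering to generic contact interactions.
- The four-lepton operator is part of the one-loop matching of the seesaw [9].
- The same box diagrams were studied for the flavor-changing process $\mu^+\mu^+\to\tau^+\tau^+$ [10], which needs a second flavor and does not interfere with the SM.
- The growth of loop effects with mass at fixed mixing is familiar from flavor-violating muon decays [11].

To our knowledge, the inequalities (4.2) and (4.10)–(4.12) and the resulting limit (5.1) are new.

## 2 Heavy Neutrinos and the Type-I Seesaw Sum Rule

We take $n$ singlets with masses $M_1\le\dots\le M_n$:

$$-\mathcal L=\sum_i\Big(y_i\,\bar L_\mu\tilde HN_i+\tfrac12M_i\overline{N_i^c}N_i\Big)+\text{h.c.}\tag{2.1}$$

The couplings to $e$ and $\tau$ are arbitrary and do not enter the amplitudes below. With $v=174$ GeV, the mixing is $V_{\mu i}=y_iv/M_i$. Define

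$$w_i=\frac{y_i^2}{M_i},\qquad U^2=\sum_i|V_{\mu i}|^2,\qquad Y^2=\sum_i|y_i|^2,\qquad \Omega=\sum_i|w_i|.\tag{2.2}$$

A limit on $U^2$ is also a limit on $|V_{\mu1}|^2$, the quantity used in Ref. [4].

The light mass $m_{\mu\mu}=-v^2\sum_iw_i$ is below 1 eV, while $v^2\Omega\gtrsim0.1$ GeV in the accessible region. At leading order, therefore,

$$\sum_iw_i=0.\tag{2.3}$$

Singlet exchange at spacelike momentum $k^2=-x$ is described by two functions. With $h_i=M_i^2/(x+M_i^2)$, they are

$$a(x)=\sum_i\frac{|y_i|^2}{x+M_i^2},\qquad b(x)=\sum_iw_ih_i=-x\sum_i\frac{w_i}{x+M_i^2}.\tag{2.4}$$

The function $a$ conserves lepton number and $b$ violates it. The last equality uses (2.3).

If an approximate lepton-number symmetry enforces (2.3), the heavy states form pseudo-Dirac pairs and $b$ is negligible. We call this the *symmetric* case. Otherwise the tree-level mass must be tuned against the one-loop mass [7,12],

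$$|\delta m_{\mu\mu}|=\frac1{32\pi^2}\Big|\sum_iw_i\Big(3m_Z^2\ln\frac{M_i^2}{m_Z^2}+m_h^2\ln\frac{M_i^2}{m_h^2}\Big)\Big|.\tag{2.5}$$

We treat both cases. We call a model perturbative if $Y^2\le15.5$, which is the tree-level unitarity bound for a rank-one Yukawa matrix [11].

## 3 Heavy Neutrino Signals at a Same-Sign Muon Collider

We set $\sqrt s=10$ TeV and consider $M_1\ge20$ TeV, so that no singlet is produced on shell. Two channels are compared.

- **$W^+W^+$ production** arises at tree level and depends only on $b$. At fixed mixing its amplitude falls as $1/M$.
- **Elastic scattering** receives a one-loop correction from both $a$ and $b$. At fixed mixing this correction grows as $M^2$, and it interferes with a large SM amplitude.

We use three benchmarks for the integrated luminosity $L$ and the polarization $P$ of both beams:

- **A:** 1 ab$^{-1}$, unpolarized, as in Refs. [4,6].
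- **B:** 10 ab$^{-1}$, unpolarized, as in Ref. [4].
- **C:** 10 ab$^{-1}$, with $P=0.8$.

Only right-handed antimuons couple to the singlets. They make up both beams in a fraction $f_P=(1+P)^2/4$ of the collisions.

We first bound what the $W^+W^+$ channel can achieve. We then compute the elastic amplitude, control its dependence on the spectrum, and derive the sensitivity.

## 4 Calculation and Analysis Framework

We neglect electroweak masses against the momentum transfer, and use 1 ab$^{-1}=3.894\times10^8$ TeV$^2$.

### 4.1 The $W^+W^+$ channel

The longitudinal $W$ bosons can be replaced by Goldstone bosons $\phi^+$. The $t$- and $u$-channel graphs then give $|\mathcal M|=\sqrt s\,|b(-t)+b(-u)|$, so

$$\sigma_{WW}=\frac{f_P}{64\pi}\int_{-1}^1d\cos\theta\,|b(-t)+b(-u)|^2\;\simeq\;\frac{f_P\,s^2X^2}{32\pi},\qquad X=\Big|\sum_i\frac{w_i}{M_i^2}\Big|.\tag{4.1}$$

The last form holds for $M_1^2\gg s$. If one state is kept, it reproduces the heavy-mass limit in Eq. (3.9) of Ref. [6].

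**Upper bound.** For any number of states, any masses and any phases,

$$\sigma_{WW}\le\frac{f_P\,s^2}{32\pi}\Big(\frac{Y^2}{4M_1^3}\Big)^2.\tag{4.2}$$

To prove this, fix $x\ge0$ and put $r_i=1/(x+M_i^2)$ and $\beta=1/(4M_1^3)$. For $M_j\ge M_i$,

$$\frac{|r_i-r_j|}{M_i+M_j}=(M_j-M_i)\,r_ir_j\le\frac{M_j-M_i}{M_i^2M_j^2}\le\frac1{4M_i^3}\le\beta .$$

The intervals $[r_i-\beta M_i,\;r_i+\beta M_i]$ thus overlap pairwise, so they share a point $r_0$. By (2.3),

$$|b(x)|=x\Big|\sum_iw_i(r_i-r_0)\Big|\le x\beta\sum_i|w_i|M_i=x\beta Y^2 .$$

Since $|t|+|u|=s$, Eq. (4.2) follows. For $M_1^2\gg s$, two states with $M_2=2M_1$ saturate it.

**Mass reach.** Suppose a search needs $N_{95}$ produced events for an exclusion. By (4.2), it excludes no perturbative seesaw above

$$M_1^{WW}=\Big(\frac{15.5}{4X_{95}}\Big)^{1/3},\qquad X_{95}=\frac1s\sqrt{\frac{32\pi N_{95}}{f_PL}}.\tag{4.3}$$

An ideal search, with full efficiency and no background, has $N_{95}=3$.

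The selection of Ref. [6] keeps 3.87 of 16.3 signal events, with 1.47 background events per ab$^{-1}$ (their Table 3). This efficiency is quoted at a mass of 1 TeV. We carry it over because the signal is nearly isotropic both there and at high mass. We scale the background by the luminosity and by $(1+P)^2$, the largest possible polarization factor. Their Poisson prescription then gives $N_{95}=17.3$, 42.3 and 67.5 for A, B and C.

The conventional single-neutrino limit, with the propagator evaluated at $90^\circ$, is

$$V^2_{WW}=v^2M_1X_{95}\Big(1+\frac{s}{2M_1^2}\Big).\tag{4.4}$$

**Rate without tuning.** For two states with $\lambda=\ln(M_2/M_1)$, Eq. (2.5) gives $|\delta m_{\mu\mu}|=257\ \text{GeV}^2\,|w_1|\lambda$, while $X\le2\lambda|w_1|/M_1^2$. Requiring $|\delta m_{\mu\mu}|<1$ eV leaves fewer than $10^{-9}$ events in every benchmark.

### 4.2 The elastic channel: amplitude

We write the correction as $\delta\mathcal L=C\,J^\mu J_\mu$, where $J^\mu=\bar\mu_L\gamma^\mu\mu_L$. At one loop there are boxes of order $y^4$ and vertex corrections of order $g^2y^2$. In the unbroken phase there is no mixed gauge–Yukawa box, because $N_i$ has no gauge charge.

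**Boxes.** Integrate out the singlets in a constant muon background, and let $S=\bar\mu_L\mu_L^c$. The loop of the charged Goldstone boson is

$$\delta\mathcal L=\frac i2\int\frac{d^4k}{(2\pi)^4}\ln\det\begin{pmatrix}k^2-a\,J\!\cdot\!k&b\,S\\ b^*S^\dagger&k^2+a\,J\!\cdot\!k\end{pmatrix},$$

with $a$ and $b$ evaluated at $x=-k^2$. The four-muon term of the logarithm is

$$-\big[a^2(J\!\cdot\!k)^2+|b|^2S^\dagger S\big]/k^4 .$$

The Fierz identity gives $S^\dagger S=J^2/2$. After Wick rotation, $(J\cdot k)^2\to-xJ^2/4$ and $d^4k/(2\pi)^4\to i\,x\,dx/16\pi^2$. Hence

$$C_{\rm box}=-\frac{Q}{128\pi^2},\qquad Q=\int_0^\infty dx\Big[a(x)^2-\frac{2|b(x)|^2}{x}\Big].\tag{4.5}$$

The sum rule makes the integral converge at $x=0$.

Each term has an independent check. For constant $b$, the second term gives $C=(|b|^2/64\pi^2)\ln[\Lambda^2/(-s)]$, with $\Lambda$ a cutoff. The amplitude $8Cs$ then has imaginary part $s|b|^2/8\pi$, as the optical theorem requires from (4.1).

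For the first term, take one Dirac state with coupling $y$ and mass $M$. Direct evaluation of the crossed box gives

$$C_{\rm box}=-\frac{|y|^4}{128\pi^2M^2}\,\frac{B(t,u)+B(u,t)}2,$$

$$B=2M^2\!\int\! d^4\alpha\;\delta\Big(1-\sum_k\alpha_k\Big)\frac{\Delta-\alpha_3\alpha_4|u|}{\Delta^2}=1-\frac{|t|}{3M^2}\Big(\ln\frac{M^2}{|t|}-\frac16\Big)-\frac{|u|}{9M^2}+\dots\tag{4.6}$$

Here $\Delta=(\alpha_3+\alpha_4)M^2+\alpha_1\alpha_2|t|+\alpha_3\alpha_4|u|$. This agrees with (4.5) at zero momentum. It also measures the error of the contact approximation: at $90^\circ$, $B\simeq0.91$ for $M=20$ TeV and $B\simeq0.96$ for $M=40$ TeV.

**Vertex corrections.** The scalar in the loop has the same gauge charges as the muon. Every neutral gauge vertex of $\mu_L$ is therefore multiplied by the same factor $1+F(t)$, and the Ward identity fixes $F(0)=0$:

$$F(t)=-\sum_i\frac{|y_i|^2}{16\pi^2}\int_0^1\!d\alpha\,(1-\alpha)\int_0^1\!d\xi\,\ln\Big[1+\frac{\xi(1-\xi)(1-\alpha)^2|t|}{\alpha M_i^2}\Big].$$

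For small $\eta=\xi(1-\xi)|t|/M_i^2$, the $\alpha$ integral equals $\eta\,[\ln(1/\eta)-5/6]$. Integrating over $\xi$ gives

$$F(t)\simeq-\sum_i\frac{|y_i|^2}{96\pi^2}\frac{|t|}{M_i^2}\Big(\ln\frac{M_i^2}{|t|}+\frac56\Big).\tag{4.7}$$

**Total.** Let $\kappa=(g^2+g'^2)/4$. The amplitude for two right-handed antimuons is

$$\mathcal M=2\kappa s\Big[\frac{1+2F(t)}t+\frac{1+2F(u)}u\Big]+8C_{\rm box}s\equiv-\frac{8\kappa}{\sin^2\theta}+8Cs,\tag{4.8}$$

where

$$-128\pi^2C=Q-\sum_i\frac{|y_i|^2}{M_i^2}\,p(M_i),\qquad p(M)=\frac{4\kappa}3\Big(\ln\frac{2M^2}{s\sin\theta}+\frac56\Big).\tag{4.9}$$

The vertex term opposes the lepton-number-conserving box and weakens the limit, so we keep it. We evaluate $p$ at $90^\circ$. The omitted term $\ln(1/\sin\theta)$ averages to less than 0.1 with the weight of the fit in Section 4.4. We also neglect the vertex correction to mixed-helicity scattering, which affects the limits at the percent level.

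### 4.3 The elastic channel: dependence on the spectrum

The two terms of $Q$ have opposite signs, so possible cancellations must be controlled. Define

$$R=-128\pi^2M_1^2\,C,\qquad \nu_i=|y_i|^2\frac{M_1^2}{M_i^2},\qquad z=\sum_i\nu_i=\frac{U^2M_1^2}{v^2},\qquad\lambda_i=\ln\frac{M_i}{M_1}.$$

With $p_1=p(M_1)$, we have $p(M_i)=p_1+8\kappa\lambda_i/3$. At a scale of 5 TeV, $\kappa=0.133$.

**(i) Symmetric seesaw, with any number of pairs and any masses.** For $z\ge4\kappa/3$,

$$R\ge z(z-p_1),\tag{4.10}$$

with equality for a single pair.

Here $b=0$ and $M_1^2a=zh_1+\sum_i\nu_i(h_i-h_1)$. Square this expression and drop the square of the second term. Then use

$$\int_0^\infty h_1h_i\,dx=M_1^2(\lambda_i+\lambda_i\coth\lambda_i)\ge M_1^2(1+\lambda_i),$$

which is an equality for $i=1$. The result is $M_1^2Q\ge z^2+2z\sum_i\nu_i\lambda_i$. Therefore

$$R\ge z(z-p_1)+\Big(2z-\frac{8\kappa}3\Big)\sum_i\nu_i\lambda_i ,$$

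and (4.10) follows.

**(ii) Any number of Majorana states with arbitrary phases.** If $\lambda=\ln(M_n/M_1)\le1.7$, then

$$Q\ge\tfrac12\,q(\lambda)\,\Omega^2,\qquad q(\lambda)=3+\frac\lambda{\sinh\lambda}-2\lambda\coth\lambda,\tag{4.11}$$

with equality for two states. The function $q$ decreases from $q(0)=2$ and is positive throughout this range, which extends to $M_n/M_1\simeq5.5$.

For the first term of $Q$, direct integration gives

$$\int_0^\infty a^2dx=\sum_{ij}|w_i||w_j|\,K(\lambda_i-\lambda_j),\qquad K(\xi)=\frac\xi{\sinh\xi}.$$

The derivative of $[1-K(\xi)]/\xi$ has the sign of $\cosh\xi-(\sinh\xi/\xi)^2$. This is non-negative for $\xi\le1.75$, because

$$(\sinh\xi/\xi)^2\le e^{\xi^2/3}\le\cosh\xi .$$

The second step holds since $\xi^{-2}\ln\cosh\xi$ decreases and equals 0.355 at $\xi=1.75$. It follows that

$$1-K(\lambda_i-\lambda_j)\le\frac{|\lambda_i-\lambda_j|}\lambda\,[1-K(\lambda)].$$

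Two independent draws from any distribution on an interval of length $\lambda$ have mean separation at most $\lambda/2$. Applying this to the weights $|w_i|/\Omega$ gives $\int a^2dx\ge\Omega^2[1+K(\lambda)]/2$.

For the second term, use (2.3) and $h_1\le h_i\le h_n$:

$$|b|=\Big|\sum_iw_i\Big(h_i-\frac{h_1+h_n}2\Big)\Big|\le\frac\Omega2\,(h_n-h_1).$$

Since $\int_0^\infty(h_n-h_1)^2dx/x=2(\lambda\coth\lambda-1)$, the two estimates combine to give (4.11).

**(iii) Two states with $M_2/M_1\le e$.** For $z\ge0.74$, the symmetric bound holds unchanged:

$$R\ge z(z-p_1).\tag{4.12}$$

The sum rule gives $|w_1|=|w_2|$, so $\Omega M_1=z[1+\tanh(\lambda/2)]$ and $\nu_2\le z/2$. The inequalities $K(\lambda)\ge1-\lambda^2/6$ and $\lambda\coth\lambda\le1+\lambda^2/3$ give $q/2\ge1-5\lambda^2/12$. For $\lambda\le1$, concavity gives $\tanh(\lambda/2)\ge0.462\lambda$. Hence

$$M_1^2Q\ge z^2\Big(1-\frac{5\lambda^2}{12}\Big)(1+0.462\lambda)^2\ge z^2(1+0.24\lambda).$$

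Then $R\ge z(z-p_1)+z\lambda\,(0.24z-4\kappa/3)$, which proves (4.12).

### 4.4 The elastic channel: sensitivity

We select two back-to-back muons with $c=|\cos\theta|<c_0=0.98$. This lies inside the lepton acceptance of Ref. [4].

At this energy $g'^2$ equals $\kappa$ to within 1%. The SM amplitude for two left-handed antimuons then has magnitude $8\kappa/\sin^2\theta$, and the mixed-helicity amplitudes are $\kappa u/t$ and $\kappa t/u$. To first order in $C$,

$$\frac{d\sigma}{dc}=\frac{2\kappa^2}{\pi s}\Big[\frac{D(c)}{\sin^4\theta}-\frac{2f_P\,Cs}{\kappa\sin^2\theta}\Big],\qquad D=\frac{1+P^2}2+\frac{1-P^2}{64}(1+6c^2+c^4).\tag{4.13}$$

The prefactor is 44 fb.

We assume an efficiency $\epsilon=1/2$, as an allowance for radiation and reconstruction losses. The final limit scales only as about $\epsilon^{-1/4}$.

The overall normalization is left free. This absorbs the luminosity uncertainty and the small rescaling of the gauge couplings caused by the seesaw shift of $G_F$. Minimizing the Gaussian $\chi^2$ over the normalization gives

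$$\chi^2=\frac8\pi\,\epsilon Ls\,f_P^2\,I_P\,C^2,\qquad I_P=\int_0^{c_0}\frac{dc}D-\frac{\big(\int_0^{c_0}dc/\sin^2\theta\big)^2}{\int_0^{c_0}D\,dc/\sin^4\theta}.\tag{4.14}$$

The integrals are elementary, and $\int dc/\sin^2\theta=2.298$. For $P=0$ and $P=0.8$ respectively,

$$\int\frac{D\,dc}{\sin^4\theta}=8.18,\ 11.60,\qquad\int D\,dc=0.5375,\ 0.8207 .$$

We use the conservative estimate $\int dc/D\ge c_0^2/\int D\,dc$. Setting $\chi^2=3.84$ gives $C_{95}$, and we define $M_0=(128\pi^2C_{95})^{-1/2}$.

As a check, take the setting of Ref. [8]: 2 TeV, 120 fb$^{-1}$, $P=\epsilon=1$, $\theta>15.5^\circ$ and fixed normalization. Equation (4.14), without the second term of $I_P$, gives $|C|^{-1/2}=103$ TeV at $2\sigma$. The published value is 100 TeV.

Table 1 collects the results. It also lists $\delta_{\rm stat}$, the $1\sigma$ error on the fractional signal at $90^\circ$, which is $2f_P|C|s/[\kappa D(0)]$. We model systematic effects by a distortion with exactly the signal's shape and $1\sigma$ size $\delta_{\rm sys}$. This replaces $M_0$ by

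$$M_0\,\big(1+\delta_{\rm sys}^2/\delta_{\rm stat}^2\big)^{-1/4}.\tag{4.15}$$

**Table 1.** Sensitivity parameters.

| | $X_{95}$ [TeV$^{-3}$] | $I_P$ | $C_{95}$ [TeV$^{-2}$] | $M_0$ [TeV] | $\delta_{\rm stat}$ |
|---|---|---|---|---|---|
| A | $4.23\times10^{-5}$ | 1.14 | $3.30\times10^{-5}$ | 4.90 | 1.23% |
| B | $2.09\times10^{-5}$ | 1.14 | $1.04\times10^{-5}$ | 8.71 | 0.39% |
| C | $1.47\times10^{-5}$ | 0.715 | $4.06\times10^{-6}$ | 13.96 | 0.31% |

## 5 Results and Discussions

A model is excluded when $|R|>M_1^2/M_0^2$. Equations (4.10) and (4.12) then give the expected 95% CL limit

$$\boxed{\;U^2\le U^2_{\rm el}=\frac{v^2}{M_1^2}\left[\frac{p_1}2+\sqrt{\frac{p_1^2}4+\frac{M_1^2}{M_0^2}}\,\right]\;}\tag{5.1}$$

The bracket exceeds 1.7 in all cases, so the conditions on $z$ are met. At large mass the limit approaches $v^2/(M_0M_1)$, which is $2.2\ \text{GeV}/M_1$ in benchmark C.

**Table 2.** Limits in units of $10^{-5}$, with statistical errors only. A dash marks masses beyond the perturbative reach. Parentheses mark nominal single-neutrino limits whose signal, by (4.2), no perturbative seesaw can produce.

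| $M_1$ [TeV] | 20 | 40 | 60 | 100 | 200 |
|---|---|---|---|---|---|
| $U^2_{\rm el}$, A | 33 | 16 | 11 | – | – |
| $U^2_{\rm el}$, B | 19 | 9.4 | 6.2 | 3.6 | – |
| $U^2_{\rm el}$, C | 13 | 6.2 | 4.0 | 2.3 | 1.1 |
| $V^2_{WW}$, A | 2.9 | 5.3 | (7.8) | (13) | (26) |
| $V^2_{WW}$, B | 1.4 | 2.6 | (3.9) | (6.4) | (13) |
| $V^2_{WW}$, C | 1.0 | 1.8 | 2.7 | (4.5) | (8.9) |

**Symmetric seesaws.** Equation (5.1) holds for every spectrum and needs no mixing with another flavor. The $W^+W^+$ channel gives no limit on these models. The present electroweak bound is $U^2<2.8\times10^{-4}$ [13]. Benchmark C improves on it by a factor of 4.5 at 40 TeV and 25 at 200 TeV.

**Two states with any splitting.** Let $\rho=M_2/M_1$. For $\rho\le e$, Eq. (5.1) applies. For $\rho>e$, we use

$$X=\frac{U^2(1-1/\rho)}{v^2M_1},\qquad Y^2=\rho z .$$

The $W^+W^+$ search then gives $U^2\le1.6\,V_{WW}^2$, and perturbativity gives $z\le5.7$. For every $\rho$, therefore,

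$$U^2\le\max\Big\{U_{\rm el}^2,\ \min\big(1.6\,V_{WW}^2,\ 5.7\,v^2/M_1^2\big)\Big\}.\tag{5.2}$$

In benchmarks A and B, the right side equals $U^2_{\rm el}$. The same is true in C, except between 58 and 73 TeV, where it is larger by at most 16%. The elastic curve thus becomes a limit on the whole two-singlet seesaw. The $W^+W^+$ channel alone gives no such limit, because it is blind as $\rho\to1$.

**More Majorana states.** For $M\ge20$ TeV, $p(M)/M$ decreases with $M$. Equation (4.11) then gives $R\ge\frac q2(\Omega M_1)^2-p_1\Omega M_1$. Since $z\le\Omega M_1$,

$$U^2\le\frac{v^2}{M_1^2}\;\frac{p_1+\sqrt{p_1^2+2qM_1^2/M_0^2}}{q}.\tag{5.3}$$

For any $n$ and any phases, this exceeds (5.1) by at most 14% if $M_n\le2M_1$, and by at most 46% if $M_n\le3M_1$.

**Mass reach.** The elastic reach is the mass at which the bracket in (5.1) equals 15.5. Table 3 compares it with (4.3).

**Table 3.** Largest $M_1$, in TeV, at which a perturbative seesaw can be excluded.

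| Search | A | B | C |
|---|---|---|---|
| $W^+W^+$, selection of Ref. [6] | 45 | 57 | 64 |
| $W^+W^+$, ideal | 60 | 89 | 108 |
| Elastic, statistical errors only | **74** | **130** | **207** |
| Elastic, $\delta_{\rm sys}=0.3\%$ | 72 | 116 | 175 |
| Elastic, $\delta_{\rm sys}=1\%$ | 65 | 79 | 113 |

With statistical errors only, as in Refs. [4,6], the reach exceeds that of the published selection by a factor of 1.6 to 3.2. For $\delta_{\rm sys}\le0.3\%$ it also exceeds the ideal $W^+W^+$ reach in every benchmark, so no better $W^+W^+$ selection can close the gap.

The gain does not require couplings at the unitarity limit. In benchmark C, with statistical errors, the elastic reach passes the published selection once the allowed $Y^2$ exceeds about 3. It passes the ideal search once $Y^2$ exceeds about 6.

**Uncertainties.** By (4.6), finite-energy corrections weaken the single-pair limit by about 5% at 20 TeV and 2% at 40 TeV. Higher Yukawa orders are of relative size $Y^2/16\pi^2\le10\%$.

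The main experimental assumption is control of the SM angular distribution to 1% or better, including acceptance and polarization. This requires higher-order electroweak corrections, whose two-loop logarithms are known for four-fermion processes [14]. We have not included these corrections or simulated a detector. They are represented only by $\epsilon$ and $\delta_{\rm sys}$.

**Scope.**

- For widely split, tuned spectra with $M_1$ below about 60 TeV, $W^+W^+$ remains the stronger channel, and we do not improve its limit there.
- Tuned models with three or more states spanning more than a factor of 5.5 in mass are covered by (4.2) but not by the elastic limit.
- An elastic deviation would not by itself establish lepton-number violation.
- Our comparison concerns the same-sign collider. Other machines probe $U^2$ at tree level, for example through $W^+W^-$ production [15], and may be more sensitive. Muon flavor violation can reach similar masses if the singlets also couple to electrons [11].

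## 6 Conclusions and Outlook

In any type-I seesaw, the smallness of the light neutrino masses caps the $\mu^+\mu^+\to W^+W^+$ rate at the sharp value (4.2). This limits the mass reach of that channel regardless of the analysis. Elastic scattering goes past the limit. It bounds the muon mixing by a quantity that falls as $1/M_1$, and it extends the reach of a polarized 10 TeV collider from 64 TeV to between 113 and 207 TeV, depending on the shape uncertainty. It also covers symmetry-protected seesaws, which give no $W^+W^+$ signal. Together, the two channels constrain the two-singlet seesaw for every mass splitting.

The next step is a detector-level study of the elastic angular distribution with resummed electroweak corrections, which would determine $\delta_{\rm sys}$.

## References

[1] CMS Collaboration, arXiv:2206.08956.

[2] J. Gluza and M. Zrałek, Phys. Lett. B 362 (1995) 148, hep-ph/9507269; G. Bélanger, F. Boudjema, D. London and H. Nadeau, Phys. Rev. D 53 (1996) 6292, hep-ph/9508317.

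[3] K. Mękała, J. Reuter and A. F. Żarnecki, arXiv:2301.02602; T. H. Kwok, L. Li, T. Liu and A. Rock, arXiv:2301.05177; P. Li, Z. Liu and K.-F. Lyu, arXiv:2301.07117.

[4] R. Jiang, T. Yang, S. Qian, Y. Ban, J. Li, Z. You and Q. Li, Phys. Rev. D 109 (2024) 035020, arXiv:2304.04483.

[5] C. H. de Lima, D. McKeen, J. N. Ng, M. Shamma and D. Tuckler, arXiv:2411.15303.

[6] R. Kitano, I. Low, R. Matsudo, S. Okawa and S. Roy, arXiv:2510.18390.

[7] J. Kersten and A. Yu. Smirnov, arXiv:0705.3221; J. López-Pavón, S. Pascoli and C.-f. Wong, arXiv:1209.5342; J. López-Pavón, E. Molinaro and S. T. Petcov, arXiv:1506.05296.

[8] Y. Hamada, R. Kitano, R. Matsudo and H. Takaura, arXiv:2210.11083.

[9] D. Zhang and S. Zhou, JHEP 09 (2021) 163, arXiv:2107.12133.

[10] J. L. G. Santiago, D. Portillo-Sánchez, G. Hernández-Tomé and J. Rendón, Phys. Rev. D 110 (2024) 053006, arXiv:2405.02819.

[11] K. A. Urquía-Calderón, I. Timiryasov and O. Ruchayskiy, arXiv:2409.13412.

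[12] W. Grimus and L. Lavoura, Phys. Lett. B 546 (2002) 86, hep-ph/0207229.

[13] M. Blennow et al., arXiv:2306.01040; value as quoted in Ref. [6].

[14] B. Jantzen, J. H. Kühn, A. A. Penin and V. A. Smirnov, hep-ph/0509157.

[15] E. Gabrielli, A. Lind, L. Marzola, K. Müürsepp and E. Nardi, arXiv:2603.12385.
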